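\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{A Complete Ginzburg-Landau Expansion for Second Harmonic Generation and Its Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the Ginzburg-Landau expansion of the second harmonic generation (SHG) susceptibility has to be carried in order to give every tensor allowed in the ordered phase. The usual linear coupling is in general insufficient. We prove that, for any paramagnetic space group and any number of coupled order parameters, order $10$ suffices if the unit cell is unchanged, and order $6N+1$ suffices if it is enlarged by a factor $N\ge2$. Both values are optimal, for every $N$, and are attained by electric dipole SHG. For an unchanged cell we also find the optimal order in each of the 32 crystal classes. The bounds hold for all macroscopic tensors. We apply the expansion to the spin-flop phase of Cr$_2$O$_3$ and to the trimerized antiferromagnet YMnO$_3$.
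\end{abstract}

\maketitle

Second harmonic generation (SHG) is one of the few probes that can image antiferromagnetic domains. Since the nonreciprocal signal of Cr$_2$O$_3$ was observed \cite{fie94} and explained microscopically \cite{mut}, the technique has been applied to multiferroics, layered magnets and altermagnets \cite{fie05,guo,usa}. The tensor components allowed in an ordered phase follow from its magnetic point group by Neumann's principle \cite{bir}, and spin groups single out those which survive without spin-orbit coupling \cite{xiao,etx}. In order to interpret a domain image or a temperature dependence, one must also know how these components depend on the order parameters.

Sa, Valent\'{\i} and Gros \cite{sa} obtained this dependence by inserting the order parameter into Pershan's free energy \cite{per}. In their formulation the SHG tensor of the ordered phase is a tensor of the high-temperature phase contracted with the order parameter, or with a product of two order parameters. This gives all the allowed components in the cases they treated, where each transition produces two domains. With more domains, some components appear only at higher order, and the formulation does not say where the expansion may be stopped.

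The lowest order at which an induced quantity appears is Aizu's faintness index \cite{aizu}. It has been tabulated for transitions with a single irreducible order parameter and an unchanged cell \cite{itd}, most recently for chirality \cite{mat}. For a given group and given order parameters it can be found from integrity bases \cite{kop,pat} or by computer \cite{hat}. It is also classical that some finite order always suffices. The best general estimates known to us come from invariant theory. If a finite group $\Gamma$ acts faithfully on the order parameters, degree $|\Gamma|-1$ is enough for a generic state \cite{bsd}, and this has recently been lowered to $|\Gamma|/2$ for all but essentially scalar representations \cite{bs26}. The latter bound is $48$ for a cubic magnet with an unchanged cell. When the cell is enlarged $N$ times, $|\Gamma|$ can be as large as $96N^3$.

In this paper we find the exact order for every $N$. The result covers all space groups, any number of coupled order parameters, and special as well as generic states. We first derive it in general and then work out its consequences for Cr$_2$O$_3$ and YMnO$_3$.

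We write the electric dipole (ED) part of the time-averaged free energy as \cite{per,sa}
\begin{equation}
F=-\left[\chi_{ijk}(\eta)\,E_i^*(2\omega)E_j(\omega)E_k(\omega)+\mathrm{c.c.}\right].
\label{free}
\end{equation}
The magnetic dipole (MD) part has $H_i^*$ in place of $E_i^*$. The vector $\eta$ collects all the order parameters. It belongs to a finite-dimensional real orthogonal representation of the paramagnetic group $\cG$, the product of a space group with $\{1,1'\}$. Time reversal $1'$ acts linearly and reverses the magnetic components of $\eta$. We denote the lattice translations by $\cT$ and the point group by $G=\cG/\cT$. The order of $G$ divides $96$, and its elements have order $1$, $2$, $3$, $4$ or $6$.

The susceptibility splits into an i-tensor and a c-tensor, which are even and odd under $\eta\to1'\eta$. The real and imaginary parts of each belong to real representations of $G$. We call an element of any such representation a macroscopic tensor. Its expansion to order $d$ is
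\begin{equation}
\chi(\eta)=\chi^{(0)}+\chi^{(1)}_{a}\eta_a+\dots+\chi^{(d)}_{a_1\dots a_d}\eta_{a_1}\cdots\eta_{a_d},
\label{exp}
\end{equation}
where the coefficients are invariant tensors of $\cG$. Equivalently, $\chi(g\eta)=g\chi(\eta)$ for all $g$ in $\cG$. We shall use only this covariance, so that the results also hold in absorbing media, where Eq.~(\ref{free}) is not available.

Let $\eta^0$ be a commensurate ordered state. The pure translations which preserve it have a finite index $N$ in $\cT$, the cell multiplication. Its magnetic point group $G_0$ is the image in $G$ of its symmetry group. By covariance, $\chi(\eta^0)$ is invariant under $G_0$. We call the expansion \emph{complete at order} $d$ if, conversely, every $G_0$-invariant tensor equals $\chi(\eta^0)$ for some choice of the coefficients in Eq.~(\ref{exp}). Our main result is the following.

\medskip
{\sl (A) For every paramagnetic space group, every set of order parameters and every state with cell multiplication $N$, the expansion of every macroscopic tensor is complete at order
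\begin{equation}
d_1=10,\qquad d_N=6N+1\quad(N\ge2).
\label{main}
\end{equation}
For each $N$ there is a state for which the expansion of the ED SHG tensor is incomplete at order $d_N-1$. For $N=1$ and a given $G$, the optimal order is the number $D(G)$ of Table~\ref{classes}, and it is attained by an ED or MD SHG tensor.}
\medskip

To prove this we turn it into an interpolation problem. We group the finitely many domain states $g\eta^0$ into \emph{orientation states}, putting together those which differ by a translation. There are $|G|/|G_0|$ orientation states. A \emph{selector} is a translation-invariant polynomial $f$ with $f(\eta^0)\ne0$ which vanishes on all the other orientation states. Given a selector and a $G_0$-invariant tensor $\chi^0$, the usual group average
\begin{equation}
\chi(\eta)=\frac{1}{|G_0|\,f(\eta^0)}\sum_{g\in G}f(g^{-1}\eta)\,g\chi^0
\label{average}
\end{equation}
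is covariant. At $\eta=\eta^0$ only the terms with $g$ in $G_0$ survive, and they add up to $\chi^0$. A selector of degree $d$ therefore proves completeness at order $d$ for all tensors at once.

We say that a polynomial \emph{isolates} a point of a finite set if it vanishes at all the other points of the set but not at that one. The orbit of a finite group in a real representation lies on a sphere, so that no three of its points are collinear. Any two of the unwanted points can thus be removed by one factor of degree one. Hence
\begin{equation}
\text{each of $n$ points on a sphere is isolated in degree }\lfloor n/2\rfloor .
\label{sphere}
\end{equation}
This is the simplest case of Segre's bound \cite{nag}. For crystallographic groups one can do much better, because of the following observation.

\medskip
{\sl (B) Let $\Gamma$ be a finite group and $\cE$ a normal subgroup whose elements all square to the identity. Let $Y$ be an orbit of $n$ points in a real representation of $\Gamma$. There is a divisor $h$ of the number of $\cE$-orbits in $Y$ such that every point of $Y$ is isolated in degree
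\begin{equation}
2\lfloor h/2\rfloor+\lfloor\log_2(n/h)\rfloor .
\label{cube}
\end{equation}
If $\cE$ is central in $\Gamma$, the first term can be replaced by $h-1$.}
\medskip

Indeed, $\cE$ is abelian and its characters $\alpha$ take the values $\pm1$. Decompose $y=\sum_\alpha y_\alpha$ accordingly and put $\sigma(y)=\sum_\alpha y_\alpha\otimes y_\alpha$. This quadratic map is covariant under $\Gamma$ and constant on $\cE$-orbits. Its image is an orbit of $h$ points, where $h$ divides the number of $\cE$-orbits. By Eq.~(\ref{sphere}), a polynomial of degree $2\lfloor h/2\rfloor$ in $y$ removes all values of $\sigma$ but one.

The remaining $n/h$ points have the form $\sum_\alpha\pm y_\alpha$, and on them each sign is a linear function. Choose a sign which is not constant, and remove the larger of its two classes with one factor of degree one. After at most $\lfloor\log_2(n/h)\rfloor$ such steps a single point is left. Acting with $\Gamma$ moves this point to any other, which proves Eq.~(\ref{cube}).

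If $\cE$ is central, each length $|y_\alpha|$ is constant on $Y$. For even $h$ one of the quadratic factors removes only a single value $\sigma(y')\neq\sigma(y)$. For some $\alpha$ we have $y'_\alpha\ne\pm y_\alpha$, and these two vectors of equal length are linearly independent. A linear form in the component $\alpha$ which vanishes on $y'_\alpha$ but not on $y_\alpha$ can then replace that factor. For odd $h$ there is nothing to change. This proves (B).

Every $G$ has a suitable subgroup $\cE$. For the trigonal and hexagonal classes we take the intersection with $2/m1'$, the twofold axis being along $z$. This subgroup is central. For all other classes we take the intersection with $mmm1'$ in the conventional axes. In each case $G/\cE$ is a subgroup of the permutation group $S_3$. With $|\cE|=2^r$ and $j=|G/\cE|$, the bound (B) is largest for $n=|G|$ and $h=j$, and it gives the values $D(G)$ of Table~\ref{classes}. For $N=1$ the domain states form an orbit of $G$, so the upper bounds in (A) are proved in this case.

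For later use we note what Eqs.~(\ref{sphere}) and (\ref{cube}) give when only the size of the orbit is known. A point in an orbit of $n$ points, of any subgroup of any $G$, is isolated in degree $\delta(n)$, where
\begin{equation}
\begin{array}{c|cccccccccccc}
n&1&2&3&4&6&8&12&16&24&32&48&96\\ \hline
\delta(n)&0&1&1&2&3&4&6&5&8&6&9&10
\end{array}
\label{delta}
\end{equation}
One has $\delta(n)\le\delta(n')$ whenever $n$ divides $n'$.

We now let the cell be enlarged. We write $\eta=u+\sum_{k\ne0}\eta_k$, where $u$ is the zone-centre part, $\eta_{-k}=\eta_k^*$, and wave vectors are taken modulo the reciprocal lattice. Let $S$ be the set of non-zero wave vectors present in $\eta^0$. It generates a group $A$ of order $N$, whose characters are the maps $k\mapsto e^{ik\cdot a}$ with $a$ in $\cT$. The map
\begin{equation}
\mu(\eta)=\Big(u,\ \sum_{k\ne0}\eta_k\otimes\eta_{-k}\Big)
\end{equation}
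has degree two and is covariant and translation invariant. We call the domain states with a common value of $\mu$ a \emph{fibre}. Those in the fibre of $\eta^0$ have the form $u^0+\sum_{k\in S}\phi_k\eta_k^0$. Here $|\phi_k|=1$, $\phi_{-k}=\phi_k^*$, and each $\phi_k$ is a linear function of $\eta_k$.

Choose one wave vector from each pair $\pm k$ in $S$, counting a vector with $k=-k$ as a pair. A relation $\sum a_kk=0$ with integers $a_k$ has length $\sum|a_k|$. It defines a translation-invariant monomial $\prod\phi_k^{a_k}$ of that degree, where negative powers are read as powers of $\phi_k^*$. If the monomials of a generating set of relations all equal one, then $k\mapsto\phi_k$ extends to a character of $A$, and the state is a translate of $\eta^0$.

Suppose that relations of length at most $b$ generate all relations, with $b\ge2$. Then the translation-invariant polynomials of degree at most $b$ separate the orientation states. Their values embed these states as an orbit of $G$ in a real representation, and Eq.~(\ref{delta}) gives a selector with
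\begin{equation}
\deg f\le10\,b .
\label{tenb}
\end{equation}

Consider first the case where $S$ contains at least two pairs, so that $N\ge4$. We claim that one can take
\begin{equation}
b\le\lfloor N/2\rfloor+1 .
\label{bbound}
\end{equation}
Lattices of relations are used in a similar way in Refs.~\cite{hub,bs23}.

If some $k$ in $S$ generates $A$, the other pairs are represented by $k'=ak$ with $2\le a\le N/2$. These relations have length $a+1$. Together with $Nk=0$ they generate all relations. Writing $N=qa+a'$ with $0\le a'<a$, we may replace $Nk=0$ by $qk'+a'k=0$. Since $q,a\ge2$, its length is at most $q+a-1\le qa/2+1\le N/2+1$.

If no element of $S$ generates $A$, list the representatives as $k_1,k_2,\dots$, and let $n_i$ be the factor by which $k_i$ enlarges the group generated by its predecessors. Then $\prod n_i=N$, and at least two of the $n_i$ exceed one. All relations are generated by those of the form
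\begin{equation}
n_ik_i=\sum_{l<i}c_{il}k_l,\qquad |c_{il}|\le\lfloor n_l/2\rfloor .
\label{triangle}
\end{equation}
If $n_i>1$, then $n_i\le N/2$ and the length is at most $n_i+N/(2n_i)\le N/2+1$. If $n_i=1$, the length is at most $N/4+2\le N/2+1$, because the $n_l$ which exceed one add up to at most $N/2+2$. This proves Eq.~(\ref{bbound}).

Equations~(\ref{tenb}) and (\ref{bbound}) give $\deg f\le6N+1$ unless $N=4$, $6$ or $8$. For these values it is enough to have $b\le N/2$, and we check the possibilities directly. In the cyclic groups we write wave vectors as integers modulo $N$ and list one from each pair.

For $A=Z_2^2$ and two wave vectors, $b=2$. For $Z_6$, the sets $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$ have $b=3$, by the relations $2=1+1$, $2+2+2=0$, $3+3=0$ and $3=1+2$. For $Z_8$ we may assume that $S$ contains $1$. If it contains $2$, we use $2=1+1$ and $2+2+2+2=0$. If it contains $3$, we use $3=1+1+1$ and $3+3+1+1=0$. In both cases every further vector is a sum or difference of two of the chosen ones, so that $b=4$. For $Z_2^3$ and $Z_4\times Z_2$, Eq.~(\ref{triangle}) gives $b\le4$, provided that in the latter group $k_1$ has order four.

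The sets which remain, including those with a single pair, are
\begin{equation}
\begin{array}{lll}
\text{(i)}&S=\{k_1,k_2,k_1+k_2\},\ A=Z_2^2,\quad&\zeta=\phi_{k_1}\phi_{k_2}\phi_{k_1+k_2},\\
\text{(ii)}&S=\{\pm k,(N/2)k\},\ N=4,6,8,\quad&\zeta=\phi_k^{N/2}\phi_{(N/2)k},\\
\text{(iii)}&S=\{\pm k\},\ N\ge3,&\zeta=\phi_k^N,\\
\text{(iv)}&S=\{k\},\ N=2.&
\end{array}
\label{cases}
\end{equation}
In (i)--(iii) the single monomial $\zeta$ labels the orientation states in the fibre of $\eta^0$. Let $m$ be their number. The subgroup $G_\mu$ of $G$ which fixes $\mu(\eta^0)$ permutes them transitively. It acts on the circle $|\zeta|=1$ by rotations and reflections, since in (ii) and (iii) it sends $k$ to $\pm k$, while in (i) $\zeta=\pm1$. The rotations form a cyclic group whose order $s$ is $1$, $2$, $3$, $4$ or $6$, and $m=s$ or $2s$.

In (i) and (ii), $\zeta$ has degree $b=N/2+1$. The number of fibres divides $96/m$. Isolating first the fibre and then the value of $\zeta$ gives
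\begin{equation}
\deg f\le2\delta(96/m)+b\lfloor m/2\rfloor .
\label{twostep}
\end{equation}
For $m=12$ this can be improved. The group $G_\mu$ then maps onto the dihedral group of order $12$, in which the normal $2$-subgroup $G_\mu\cap\cE$ has an image of order at most two. Hence $G_\mu\cE=G$, so the values of $\mu$ form a single $\cE$-orbit. Statement (B) applies with $h=1$ and replaces $\delta(8)$ by $3$. The resulting degrees are in the first row of Table~\ref{degrees}. None exceeds $6N+1=12b-11$, because $b\ge3$.

In (iii), the domain states with $\eta_k\ne0$ form one orbit of the operations which send $k$ to $\pm k$. Let $G_\pm$ be their point group. These states fill $p$ fibres, and $pm$ divides $|G_\pm|$. On the circle we write each of the $\lfloor m/2\rfloor$ factors of Eq.~(\ref{sphere}) as
\begin{equation}
\re(c\,\phi_k^N)-c'|\phi_k|^2 ,
\label{factor}
\end{equation}
with constants $c$ and $c'$. In this form it also removes all states with $\eta_k=0$. For $m=1$ we use $|\phi_k|^2$ for that purpose. Thus
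\begin{equation}
\deg f\le2\min\{\delta(p),D(G_\pm)\}+\max\{2,N\lfloor m/2\rfloor\}.
\label{single}
\end{equation}
If $G_\pm$ is not cubic, its order divides $48$ or $32$, and $D(G_\pm)\le8$. For $m\le8$ we obtain the second row of Table~\ref{degrees}, whose entries are at most $6N+1$ for $N\ge3$. For $m=12$ we need one more observation.

\medskip
{\sl (C) Let a subgroup of $\cG$ containing $\cT$ act orthogonally on a plane. Suppose that translations act as rotations and that some inversion $I$ in the subgroup acts as a reflection. Then each threefold operation $g$ in the subgroup acts in the same way as some translation.}
\medskip

Since $g^3$ is a translation, $g$ acts as a rotation. The commutator $IgI^{-1}g^{-1}$ is also a translation, and it acts as $g^{-2}$. The identity $g=g^3g^{-2}$ now gives (C).

For $m=12$ and non-cubic $G_\pm$, the number $p$ divides $4$, and there are six factors of the form (\ref{factor}). Suppose that in another fibre $\eta_k$ is not a complex multiple of $\eta^0_k$. In one of the factors we then replace $\phi_k$ by a complex linear form in $\eta_k$ which equals one at $\eta_k^0$ and vanishes on that fibre. The degree and the values on the fibre of $\eta^0$ do not change. There are at most three such fibres, so all of them are removed in this way.

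The fibres which are left differ only in $u$, and their number divides $p$. If there were four, $G_\pm$ would be $6/mmm1'$ and the plane $\mathbb{C}\eta_k^0$ would be invariant. Inversion reverses $k$ and acts on this plane as a reflection. By (C) the threefold operations would then leave $\zeta$ fixed, which contradicts $s=6$. So at most two fibres are left, and one factor of degree one in $u$ completes a selector of degree $6N+1$.

If $G_\pm$ is cubic, all its threefold rotations fix $k$, and so does the group $23$ which they generate. The four matrices of $222$ add up to zero, so that $4k=0$ and $N=4$. Inversion does not fix $k$. Neither does a subgroup $32$, since its six matrices add up to zero and would give $6k=0$. The point group of $k$ is therefore $231'$ or $\bar43m1'$.

Let an operation $g$ multiply $\phi_k$ by $\kappa$, and hence $\zeta$ by $\kappa^4$. If the spatial point operation of $g$ has order one or two, $g^2$ is a translation and $\kappa^8=1$. If it has order three, $g^6$ is the square of a translation and $\kappa^{12}=1$. If it is $\bar4$, then $g^4=1$ and $\kappa^4=1$. Thus $s\le3$ and $m\le6$. Equation~(\ref{single}) gives the last row of Table~\ref{degrees}, where all entries are below $6N+1=25$.

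There remains the doubled cell, case (iv), for which we need degree $13$. The component $v=\eta_k$ is now real. Let $G_k$ be the point group of $k$. The operations which fix $k$, taken modulo the translations with $e^{ik\cdot a}=1$, form a group $\Gamma$ of order $2|G_k|$. The other translations give a central element $t$, which acts as $(u,v)\to(u,-v)$. Domain states outside the $\Gamma$-orbit of $\eta^0$ have $v=0$. We therefore look for a polynomial in $(u,v)$ which is even in $v$, vanishes at $v=0$, and within the $\Gamma$-orbit is non-zero only at $(u^0,\pm v^0)$.

If $G_k$ has no threefold axis, its order divides $32$. By Eq.~(\ref{delta}), a polynomial of degree $6$ in $(u,v\otimes v)$ isolates $(u^0,v^0\otimes v^0)$. We multiply its $v$-independent terms by $|v|^2/|v^0|^2$ and obtain a selector of degree at most $12$.

Now let $G_k$ have a threefold axis, and let $\tilde\cE$ be the inverse image in $\Gamma$ of its subgroup $\cE$. Every element of $\tilde\cE$ squares to $1$ or to $t$. Suppose that all square to $1$. The index of $\tilde\cE$ divides $6$ and $|\Gamma|$ divides $192$, so (B) isolates $(u^0,v^0)$ in degree $6+5=11$. The part of this polynomial which is even in $v$, multiplied by $|v|^2$, is a selector of degree at most $13$.

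Suppose instead that some element of $\tilde\cE$ squares to $t$. Every inversion squares to the identity, and a factor $1'$ does not affect squares. We treat the two crystal families in turn.

In the trigonal and hexagonal classes, the square of a mirror or glide normal to $z$ is a translation $a$ in the basal plane. Its three images under the threefold axis add up to zero. Hence $e^{3ik\cdot a}=1$, and since $e^{ik\cdot a}=\pm1$, this square is trivial in $\Gamma$. It must therefore be the twofold operation $J$ along $z$ which satisfies $J^2=t$. It generates a normal subgroup $\cQ$ of order four.

In the cubic classes, the commutator with an inversion defines a homomorphism from $23$ to $\{1,t\}$, which is necessarily trivial. The mirrors in $\tilde\cE$ thus have the same squares as the twofold operations of $222$. The latter are conjugate, so all three square to $t$. They generate a normal quaternion subgroup $\cQ$ of order eight. In this situation $G_k$ does not contain $\bar4$, whose fourth power is the identity, and so $|G_k|\le48$.

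In both families put $\cB=\cQ\times\{1,1'\}$, and let $\nu$ be its index in $\Gamma$. Then $\nu$ divides $6$, except that $\nu=12$ for $G_k=6/mmm1'$. Split $v=v_++v_-$ into its time-even and time-odd parts. The elements of $\cQ$ other than $1$ and $t$ act on $v$ by orthogonal matrices of square $-1$, which are antisymmetric. The images of $v_+$ under $\cQ$ are therefore mutually orthogonal up to sign, and the same holds for $v_-$. It follows that the $\cB$-orbit of $v$ consists of a basis of its span together with the opposite vectors. We call such an orbit a \emph{frame}. It occupies $|\cB|/4$ or $|\cB|/2$ lines.

The $\Gamma$-orbit of $v^0$ is a union of frames. Let these have $e$ different spans, with $w$ frames for each span, so that $we$ divides $\nu$. A span is invariant under $\cB$, so only one of them contains $v^0$. Each of the other $e-1$ spans is removed by one linear form. With respect to any other frame in its own span, $v^0$ has at least two non-zero coordinates, and the product of these two coordinates removes that frame. One more coordinate isolates $\pm v^0$ within its own frame. We repeat this last factor if that is needed to make the degree even.

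The surviving states are $(u,\pm v^0)$, where $u$ runs over an orbit of some size $n'$ of a subgroup of $G_k$. The number of orientation states in the $\Gamma$-orbit divides $|G_k|=\nu|\cB|/2$, so $wen'$ divides $2\nu$. We obtain
\begin{equation}
\deg f\le2w+2\lceil e/2\rceil-2+\delta\!\left(\frac{2\nu}{we}\right).
\label{frames}
\end{equation}
For $we=1,2,3,4$ this is at most $10,10,10,11$. For $we=6$ and $e>1$ it is at most $8$. For $we=12$ and $e>1$ it is at most $13$. For $w=\nu=6$ and $e=1$ it equals $13$.

The only other possibility is $\nu=12$, $e=1$ and $w\ge6$, and it does not occur. For $e=1$ the group $\Gamma$ preserves the plane spanned by $v^0_+$ and $Jv^0_+$, and likewise for $v_-^0$, whenever these vectors are non-zero. The relations $I^2=(IJ)^2=1$ and $J^2=t$ show that $I$ is a reflection in each plane. By (C) a threefold operation acts on each plane as $\pm1$, that is, like an element of $\cB$. It fixes every frame, and so $w$ divides $4$. This completes the proof of all the upper bounds in (A).

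We show next that they cannot be lowered. For $N\ge2$ take the space group $P6_122$, whose operations act on the coordinate along the axis as $z\to\pm z+lc/6$ with integer $l$. Let the order parameters be the complex amplitude $\psi$ of a modulation $\re(\psi e^{2\pi iz/Nc})$ and a time-odd quantity $\tau$ which is invariant under all spatial operations. The screw multiplies $\psi$ by a primitive $6N$th root of unity, and a twofold axis at $z=0$ sends $\psi$ to $\psi^*$.

If $\tau\,\im\psi^{6N}\ne0$, the cell multiplication is $N$ and $G_0$ is trivial, so that all tensor components are allowed. The ED c-tensor component $\chi_{zzz}$ is even under the screw and odd under the twofold axis. It can contain $\psi^a\psi^{*a'}$ only if $a-a'$ is a non-zero multiple of $6N$, and it is odd in $\tau$. Its leading term is therefore
\begin{equation}
\chi^{(c)}_{zzz}\propto\tau\,\im\psi^{6N},
\end{equation}
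which has order $6N+1$.

For $N=1$ we use the fact that each $G$ is isomorphic to a product of a group $\Gamma_0$ and some factors $Z_2$, as listed in Table~\ref{classes}. Here $\Gamma_0$ is trivial, or one of the plane groups $C_4$, $C_6$, $D_4$, $D_6$, or $T_h$ or $O_h$. We let $\Gamma_0$ act on a generic point $\psi$ of its plane, or $(x_1,x_2,x_3)$ of its space. Each $Z_2$ reverses one further non-zero variable $\tau_i$. Then $G_0$ is trivial. Consider $\Pi\prod_i\tau_i$, where for the seven choices of $\Gamma_0$, in the order given,
\begin{align}
\Pi={}&1,\quad\re\psi^2,\quad\re\psi^3,\quad\im\psi^4,\quad\im\psi^6,\nonumber\\
&x_1x_2x_3\,(x_1^2+\varepsilon x_2^2+\varepsilon^2x_3^2),\quad
x_1x_2x_3\prod_{i<l}(x_i^2-x_l^2),
\label{tops}
\end{align}
with $\varepsilon=e^{2\pi i/3}$. This product has degree $D(G)$.

No polynomial of lower degree belongs to the same irreducible representation. Such a polynomial must be odd in each $\tau_i$, so it suffices to consider $\Pi$. For $C_4$ and $C_6$ the claim is read off from the monomials $\psi^a\psi^{*a'}$. For the reflection groups $D_4$, $D_6$ and $O_h$ it is the classical fact that a polynomial which is odd under all reflections vanishes on all mirrors, and is thus divisible by $\Pi$. For $T_h$, a polynomial of type $E_u$ is divisible by $x_1x_2x_3$, and the quotient is even and not constant.

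These representations do occur in SHG. The 18 components decompose as
\begin{equation}
\begin{array}{ll}
622:&A_1+3A_2+B_1+B_2+4E_1+2E_2,\\
422:&A_1+3A_2+2B_1+2B_2+5E,\\
432:&A_2+E+3T_1+2T_2 .
\end{array}
\end{equation}
The ED and MD tensors of type i and c provide all four parities under $I$ and $1'$. Hence they contain every irreducible representation of $6/mmm1'$, $4/mmm1'$ and $m\bar31'$, and of their subgroups. For the three remaining classes we choose the isomorphism so that $432$ or $\bar43m$ acts on the $x_i$ through $T_2$, and $1'$ reverses them. Then $\Pi$ is of type $A_2$, which occurs. For $m\bar3m1'$ we take the extra $Z_2$ to be the inversion, and the component which first appears at order $10$ is $\chi_{xyz}+\chi_{yzx}+\chi_{zxy}$ of the ED c-tensor. Statement (A) is now proved. For the abelian classes, $D(G)$ agrees with the known maximal diameter of the Cayley graphs of $G$ \cite{klo}.

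As a first application we take Cr$_2$O$_3$, for which $G=\bar3m1'$, $N=1$ and $D(G)=7$. The staggered magnetization ${\bf l}$ rotates as a vector about the threefold axis and is odd under $I$ and $1'$. The twofold rotation about $x$ sends it to $(-l_x,l_y,l_z)$. For ${\bf l}$ along $z$ there are two domains. Since $\delta(2)=1$, the linear expression of Ref.~\cite{sa} is complete.

This is no longer so in the spin-flop phase \cite{fie96}, where ${\bf l}$ lies in the basal plane. The variable $\lambda=l_y-il_x=|{\bf l}|e^{i\varphi}$ transforms like $x+iy$ under the spatial operations. The ED tensor is odd in $\lambda$ and decomposes as $2A_{1u}+4A_{2u}+6E_u$. Apart from factors $|\lambda|^2$, the lowest polynomials are $\re\lambda^3$ for $A_{1u}$, $\im\lambda^3$ for $A_{2u}$, and $\lambda$ and $\lambda^{*5}$ for $E_u$. For $\sin6\varphi\ne0$ all 18 components are allowed, and the expansions to order $1$, $3$ and $5$ give $6$, $12$ and $18$ independent ones. For light along $z$, with $E_\pm=E_x\pm iE_y$ and $P_\pm=P_x\pm iP_y$, the complete form is
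\begin{equation}
P_+=(a_1\lambda+a_5\lambda^{*5})E_+E_-+(b_1\lambda^*+b_5\lambda^5)E_+^2+(c_3\lambda^3+c_3'\lambda^{*3})E_-^2 .
\end{equation}
One obtains $P_-$ by exchanging $E_+$ with $E_-$ and $\lambda$ with $\lambda^*$, keeping the coefficients.

Even for ${\bf l}$ along $x$, where the magnetic group $2'/m$ allows ten components, the linear term gives only six. Among those it misses is
\begin{equation}
\chi^{(c)}_{zzz}\propto|{\bf l}|^3\sin3\varphi .
\end{equation}
If we include the field-induced magnetization $M_z$ among the order parameters, the $A_{1g}$ part of the MD c-tensor becomes allowed for generic $\varphi$. It is even in $\lambda$ and odd in $M_z$, which is of type $A_{2g}$. It therefore begins with $M_z\,\im\lambda^6$. The order parameters of Cr$_2$O$_3$ thus attain the maximal order $7$ of its class.

Our second application is YMnO$_3$. Its high-temperature group is now known to be $P6_3/mmc$, and the primary structural order parameter is a trimerization with $N=3$ \cite{fen,art}. Statement (A) guarantees completeness at order $19$, whichever modes of the tripled cell are included. For the modes usually kept, the fourth order is enough at generic spin angles, as we now show.

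We use the variables of Das {\it et al.} \cite{das}. The trimerization in the two Mn layers is described by $q_1=Qe^{i\Phi}$ and $q_2=-q_1^*$, and their $120^\circ$ spin order by complex amplitudes $L_1$ and $L_2$. A basal translation multiplies $q_1,L_1$ by $\varepsilon$ and $q_2,L_2$ by $\varepsilon^*$. Inversion exchanges the two layers, and the mirror $m_z$ reverses all four amplitudes. With $x$ along an axis of the small cell, $m_x$ sends $q_i\to q_i^*$ and $L_i\to-L_i^*$. A threefold axis is always preserved.

The following combinations are translation invariant and odd under inversion:
\begin{align}
X_2&=q_1L_1^*-q_2L_2^*,&X_3&=q_1^2L_1-q_2^2L_2,\nonumber\\
Y_3&=q_1L_1^2-q_2L_2^2,&Y_4&=q_1^2L_1^{*2}-q_2^2L_2^{*2}.
\end{align}
The first of them appears in Ref.~\cite{das} in connection with spin canting. The threefold axis leaves six independent ED components of each type. Comparing parities under $m_z$, $m_x$ and $1'$, we find, with independent coefficients,
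\begin{align}
\chi^{(c)}_{xxx}&\propto\re X_2,&\chi^{(i)}_{xxx}&\propto\im Y_4,\nonumber\\
\chi^{(c)}_{yyy}&\propto\im X_2,&\chi^{(i)}_{yyy}&\propto\re Y_4,\nonumber\\
\chi^{(c)}_{xyz}&\propto\re X_3,&\chi^{(i)}_{xyz}&\propto\im Y_3,\nonumber\\
\chi^{(c)}_{zzz},\chi^{(c)}_{zxx},\chi^{(c)}_{xxz}&\propto\im X_3,&
\chi^{(i)}_{zzz},\chi^{(i)}_{zxx},\chi^{(i)}_{xxz}&\propto\re q_1^3 .
\label{ymo}
\end{align}
Here we have kept one term for each component. For $\Phi=0$, $|L_1|=|L_2|$ and generic spin angles none of these terms vanishes, so Eq.~(\ref{ymo}) is complete.

The fourth order is also necessary. The component $\chi^{(i)}_{xxx}$ is even under $m_z$ and so has even degree. The only translation-invariant quadratic form which is even under $1'$ and odd under $I$ is $|L_1|^2-|L_2|^2$, and it has the wrong parity under $m_x$.

Within one structural domain, $\chi^{(c)}_{xxx}$ is linear in the spins. For fixed spins it changes sign under $q_1\to-q_1$, as does the polarization $P_z\propto Q^3\cos3\Phi$. This reproduces the sign rule of the bilinear coupling proposed in Ref.~\cite{sa} and observed in Ref.~\cite{fie02}. The magnitude, however, is linear in $Q$, and it need not vanish where $\cos3\Phi=0$.

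Our arguments rest on symmetry alone, so they apply unchanged to magnetoelectric, piezomagnetic, Hall and higher optical tensors. In particular, $d_N$ is the largest faintness index that any macroscopic quantity can have at cell multiplication $N$. The arguments do not determine the size of the coefficients, and they do not cover incommensurate states. For $N\ge2$ we have found the optimal order over all space groups, and a particular group may need less.

In conclusion, we have determined the order at which the Ginzburg-Landau expansion of the SHG susceptibility becomes equivalent to Neumann's principle. It is $10$ for an unchanged cell and $6N+1$ for a cell enlarged $N\ge2$ times, independently of the number of order parameters. Neither value can be lowered, and Table~\ref{classes} gives the optimal value for each crystal class at $N=1$. Terms beyond the linear and bilinear ones are already required in the spin-flop phase of Cr$_2$O$_3$ and in the low-symmetry spin configurations of YMnO$_3$.

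\begin{thebibliography}{99}
\bibitem{fie94} M. Fiebig, D. Fr\"ohlich, B. B. Krichevtsov, and R. V. Pisarev, Phys. Rev. Lett. {\bf 73}, 2127 (1994).
\bibitem{mut} V. N. Muthukumar, R. Valent\'{\i}, and C. Gros, Phys. Rev. Lett. {\bf 75}, 2766 (1995).
\bibitem{fie05} M. Fiebig, V. V. Pavlov, and R. V. Pisarev, J. Opt. Soc. Am. B {\bf 22}, 96 (2005).
\bibitem{guo} X. Guo, C. J. Roh, and Y. Ahn, arXiv:2605.30584.
\bibitem{usa} P. A. Usachev, R. V. Pisarev, and V. V. Pavlov, arXiv:2606.17848.
\bibitem{bir} R. R. Birss, {\it Symmetry and Magnetism} (North-Holland, Amsterdam, 1964).
\bibitem{xiao} R.-C. Xiao {\it et al.}, npj Quantum Mater. {\bf 8}, 62 (2023).
\bibitem{etx} J. Etxebarria, J. M. Perez-Mato, E. S. Tasci, and L. Elcoro, Acta Cryst. A {\bf 81}, 317 (2025).
\bibitem{sa} D. Sa, R. Valent\'{\i}, and C. Gros, Eur. Phys. J. B {\bf 14}, 301 (2000).
\bibitem{per} P. S. Pershan, Phys. Rev. {\bf 130}, 919 (1963).
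\bibitem{aizu} K. Aizu, J. Phys. Soc. Jpn. {\bf 33}, 629 (1972).
\bibitem{itd} V. Janovec and V. Kopsk\'y, in {\it International Tables for Crystallography}, Vol. D, edited by A. Authier (2006), Sec. 3.1.3.
\bibitem{mat} K. Matsubara and K. Hattori, arXiv:2605.27812.
\bibitem{kop} V. Kopsk\'y, J. Phys. A {\bf 12}, 943 (1979); Acta Cryst. A {\bf 62}, 47 (2006).
\bibitem{pat} J. Patera, R. T. Sharp, and P. Winternitz, J. Math. Phys. {\bf 19}, 2362 (1978).
\bibitem{hat} D. M. Hatch and H. T. Stokes, J. Appl. Cryst. {\bf 36}, 951 (2003).
\bibitem{bsd} B. Blum-Smith and H. Derksen, arXiv:2506.05650. Their bound refines a result of Koll\'ar and Tiep.
\bibitem{bs26} B. Blum-Smith, S. Crane, K. Guzman, A. Menenses, and M. Song-Hurewitz, arXiv:2604.18876.
\bibitem{nag} U. Nagel and B. Trok, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 20}, 217 (2020).
\bibitem{hub} E. Hubert and G. Labahn, Math. Comp. {\bf 85}, 3029 (2016).
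\bibitem{bs23} B. Blum-Smith, T. Garcia, R. Hidalgo, and C. Rodriguez, arXiv:2303.05626.
\bibitem{klo} B. Klopsch and V. F. Lev, J. Algebra {\bf 261}, 145 (2003).
\bibitem{fie96} M. Fiebig, D. Fr\"ohlich, and H.-J. Thiele, Phys. Rev. B {\bf 54}, R12681 (1996).
\bibitem{fen} C. J. Fennie and K. M. Rabe, Phys. Rev. B {\bf 72}, 100103(R) (2005).
\bibitem{art} S. Artyukhin, K. T. Delaney, N. A. Spaldin, and M. Mostovoy, Nat. Mater. {\bf 13}, 42 (2014).
\bibitem{das} H. Das, A. L. Wysocki, Y. Geng, W. Wu, and C. J. Fennie, Nat. Commun. {\bf 5}, 2998 (2014); arXiv:1302.1099, Table I.
\bibitem{fie02} M. Fiebig, Th. Lottermoser, D. Fr\"ohlich, A. V. Goltsev, and R. V. Pisarev, Nature {\bf 419}, 818 (2002).
\end{thebibliography}

\clearpage

\begin{table}
\[
\begin{array}{l|c|c|l|c}
\text{Crystal class}&\ r\ &\ j\ &\text{Structure of }G&D(G)\\ \hline
1&1&1&Z_2&1\\
\bar1,\ 2,\ m&2&1&Z_2^2&2\\
2/m,\ 222,\ mm2&3&1&Z_2^3&3\\
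mmm&4&1&Z_2^4&4\\ \hline
4,\ \bar4&2&2&C_4\times Z_2&3\\
4/m&3&2&C_4\times Z_2^2&4\\
422,\ 4mm,\ \bar42m&3&2&D_4\times Z_2&5\\
4/mmm&4&2&D_4\times Z_2^2&6\\ \hline
3&1&3&C_6&3\\
\bar3,\ 6,\ \bar6&2&3&C_6\times Z_2&4\\
6/m&3&3&C_6\times Z_2^2&5\\
32,\ 3m&1&6&D_6&6\\
\bar3m,\ 622,\ 6mm,\ \bar6m2&2&6&D_6\times Z_2&7\\
6/mmm&3&6&D_6\times Z_2^2&8\\ \hline
23&3&3&T_h&5\\
m\bar3&4&3&T_h\times Z_2&6\\
432,\ \bar43m&3&6&O_h&9\\
m\bar3m&4&6&O_h\times Z_2&10
\end{array}
\]
\caption{Optimal order $D(G)$ for transitions which preserve the unit cell. The group $G$ is the crystal class times $\{1,1'\}$, and $D_4$ and $D_6$ have orders $8$ and $12$. The subgroup $\cE$ has order $2^r$ and index $j$. It is central except in the rows containing $D_4$, $T_h$ or $O_h$.}
\label{classes}
\end{table}

\begin{table}
\[
\begin{array}{l|c|c|c|c|c|c|c}
m&1&2&3&4&6&8&12\\ \hline
\text{(i), (ii)}&20&b+18&b+12&2b+16&3b+10&4b+12&6b+6\\
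\text{(iii), not cubic}&18&N+16&N+10&2N+12&3N+8&4N+6&6N+1\\
\text{(iii), cubic}&22&22&16&24&22&-&-
\end{array}
\]
\caption{Upper bounds on the degree of a selector in cases (i)--(iii) of Eq.~(\ref{cases}), where $m$ is the number of orientation states in a fibre. In the first row $b=N/2+1$, and in the last row $N=4$. The entries for $m\le8$ follow from Eqs.~(\ref{twostep}) and (\ref{single}), and those for $m=12$ are derived in the text.}
\label{degrees}
\end{table}

\end{document}
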